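\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{On the Impossibility of a Tractable Analogue of the Gaussian Family for High-Dimensional Binary Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gaussian family has one dependence parameter per pair of variables, a wide range of dependence, closure under marginalization and an explicit likelihood.
A family with the same properties has long been sought for binary data.
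We prove that none exists, unless all counting problems in $\#\mathrm P$ can be solved in polynomial time.
More precisely, if a family of binary distributions is indexed by the correlation matrices and is closed under marginalization, then either it ignores its parameter or its likelihood is $\#\mathrm P$-hard to evaluate.
No latent structure or regularity is assumed, and the result applies to every such family of copulas used with discrete margins.
We also characterize these families as the limits of Gaussian factor models.
Finally, we measure the cost of closure without any computational assumption.
A model which is closed under marginalization and determined by its bivariate margins can attain at most a fraction $(1+o(1))/(2\ln d)$ of the feasible correlations of $d$ binary variables, and an explicit model reaches this bound.
\end{abstract}

\section{Introduction}
Continuous multivariate data have a default model, the Gaussian one. Binary data have many models, and each of them lacks some property of the Gaussian family.
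\citet[Section 4.1]{joe97} lists the properties that one would like to have and notes that no known family has them all.
For discrete data, \citet{niko} formulates them as follows:
(F1) the range of dependence is wide;
(F2) there is about one dependence parameter for each bivariate margin;
(F3) the probabilities needed by the likelihood can be computed;
(F4) the margins remain in the family;
(F5) the dependence parameters are not jointly constrained.
The Gaussian family itself has the first four features only.

The \emph{quadratic exponential distribution} has one parameter per pair, but it is not closed under marginalization \citep{coxwermuth}. Nor, in general, are the \emph{vine copulas} \citep{joe96,pana}.
The \emph{second-order model} of \citet{bahadur} is closed and explicit, but its range collapses when the dimension grows.

The \emph{multivariate probit model}, or Gaussian copula, satisfies (F1), (F2) and (F4), as does the Student copula. Its likelihood is a high-dimensional integral. Moreover, it misses some feasible correlation matrices. The ranges of several families are compared by \citet{chaganty} and, numerically, by \citet{schafer}.

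The \emph{blockwise one-factor distributions} of \citet{marbac} were designed with the five features in view. They are closed and give an explicit probability to each outcome. Since they use $O(d)$ parameters for $d$ variables, they satisfy (F2) only in a weak sense. Their authors observe that additional factors would give richer dependencies at the price of a more complex likelihood. This raises the question of whether a better construction could avoid that price.

In this work, we show that no construction can.
Our main result (Theorem~\ref{th:hard}) concerns all the families of binary distributions which are indexed by correlation matrices and closed under marginalization. As soon as such a family depends on its parameter, its likelihood is $\#\mathrm P$-hard.
For a given model, hardness may be easy to see. For instance, probit probabilities count the linear extensions of a partial order, which is $\#\mathrm P$-complete \citep{brightwell}. The difficulty here is that the family is arbitrary, so that there is no formula to start from.
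Our second result (Theorem~\ref{th:range}) is unconditional. It gives, with its exact asymptotic constant, the widest range of correlations which is compatible with (F2) and (F4).

Section~\ref{sec:fam} defines the families and gives their factor representation. Section~\ref{sec:range} studies the range of dependence, and Section~\ref{sec:lik} the evaluation of the likelihood. Section~\ref{sec:app} shows on examples that the assumptions are needed. Section~\ref{sec:concl} concludes. The proofs are gathered in the appendices.

\section{Families closed under marginalization}\label{sec:fam}
\subsection{Pairwise models and closed families}
We formalize (F2) and (F4) as follows. A \emph{pairwise model} of dimension $d\le\infty$ gives, for each finite $k\le d$, a set $\cM_k$ of distributions on $\{0,1\}^k$ such that:
\begin{itemize}
\item deleting a variable from a member of $\cM_k$ gives a member of $\cM_{k-1}$;
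\item two members of $\cM_k$, $k\geq2$, which have the same bivariate margins are equal.
\end{itemize}

Let $\cE_d$ be the set of positive definite $d\times d$ matrices with unit diagonal. A \emph{closed family} assigns to each $d\ge1$ and each $R\in\cE_d$ a probability mass function (pmf) $P_R$ on $\{0,1\}^d$. The only requirement is that the margin of $P_R$ on any set $S$ of variables is $P_{R_S}$, where $R_S$ is the corresponding submatrix. Note that $R$ is just a parameter, which need not be the correlation matrix of $P_R$. The family is \emph{trivial} if $P_R=P_{I_d}$ for all $d$ and all $R\in\cE_d$. We write $\psi(\rho)=P_R(1,1)$ when $d=2$ and $R_{12}=\rho$.

The two notions are linked by (F1). We say that a pairwise model of infinite dimension is \emph{wide} if there are $\alpha\in(0,1)$ and a non-constant function $\varphi$ on $(-1,1)$ such that, for all $d$ and $R\in\cE_d$, some member of $\cM_d$ has Bernoulli$(\alpha)$ margins and correlations $\varphi(R_{ij})$. This member is unique, and these members form a non-trivial closed family. The condition is mild. Indeed, $\varphi=c\,\frac2\pi\arcsin$ asks only for a fixed fraction $c>0$ of the range of the probit model, and other choices of $\varphi$ ask only for positive dependence.

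\subsection{Factor representation}
Let $f$ be drawn at random from a finite set of measurable functions $\R^N\to[0,1]$. Independently, let $Z_1,\ldots,Z_d$ be the columns of a matrix whose $N$ rows are independent $\mathcal N(0,R)$ vectors. The corresponding \emph{Gaussian factor family} is the closed family
\begin{equation}\label{eq:factor}
P_R(x)=\E\prod_{j=1}^d f(Z_j)^{x_j}\big(1-f(Z_j)\big)^{1-x_j}.
\end{equation}
The next result says that there is essentially no other construction. It is in the spirit of the theorems of \citet{schoenberg} and \citet{ryll}, and of the theory of rotatable arrays \citep{kallenberg}.

\begin{proposition}[Factor representation]\label{prop:rep}
The closed families are exactly the pointwise limits of sequences of Gaussian factor families. A closed family is continuous in $R$ and equivariant under permutations of the variables. It is trivial if and only if $\psi$ is constant.
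\end{proposition}

The same argument explains why (F5) is left aside. Without joint constraints, parameters attached to the pairs have no effect.

\begin{proposition}[Joint constraints]\label{prop:free}
Let $\Theta$ be any set. Suppose that a pmf $P_\theta$ on $\{0,1\}^d$ is given for every $d$ and every array $(\theta_{ij})_{i<j\le d}$ with entries in $\Theta$, and that the margins correspond to the subarrays. Then $P_\theta$ depends only on $d$.
\end{proposition}

\section{Range of dependence}\label{sec:range}
Let $\cC_d$ be the set of correlation matrices of all the binary vectors with Bernoulli$(1/2)$ margins. It is an affine image of the cut polytope \citep{huber}. A pairwise model of dimension $d$ \emph{has range} $c\in[0,1]$ if, for every $C\in\cC_d$, some member of $\cM_d$ has Bernoulli$(1/2)$ margins and correlations $cC_{ij}$, $i\ne j$. The strongest form of (F1) would be $c=1$.

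\begin{theorem}[Optimal range]\label{th:range}
Let $c_d$ be the supremum of the ranges of the pairwise models of dimension $d$. Then
\[
c_d=\frac{1+o(1)}{2\ln d}\qquad\text{as }d\to\infty.
\]
This value is reached by \eqref{eq:factor} with $N=1$, $2f(z)-1=\max(-1,\min(1,z/T))$ and $T^2=2\ln(d\ln d)$. The range of the probit model is $O(d^{-1/3})$.
\end{theorem}

Thus, no pairwise model covers a fixed fraction of the feasible correlations in all dimensions. This is why wide models are defined by comparison with $\cE_d$ through a link function $\varphi$. The theorem also shows that the probit model is far from optimal.

The truncated linear function is borrowed from the rounding of semidefinite programs \citep{charikar}. A logarithmic factor is known to separate $\cE_d$ from $\cC_d$ \citep{alon}. Our upper bound has a different nature, since all the matrices it requires are feasible.

\section{Likelihood evaluation}\label{sec:lik}
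\subsection{Main result}
An \emph{evaluator} of a closed family receives a rational $R\in\cE_d$, a point $x\in\{0,1\}^d$ and an integer $\beta$. It returns a multiple of $2^{-\beta}$ which is within $2^{-\beta}$ of $P_R(x)$. Like \citet{marbac}, we read (F3) as a requirement on the pmf: the family is \emph{tractable} if it has an evaluator whose time is polynomial in $\beta$ and in the size of $R$. This is what an explicit likelihood provides, such as a sum of polynomially many elementary terms, a determinant or a forward recursion.

\begin{theorem}[Dichotomy]\label{th:hard}
The likelihood of every non-trivial closed family is $\#\mathrm P$-hard. That is, there is a deterministic polynomial-time algorithm which, with calls to any evaluator of the family, counts the independent sets of a graph.
\end{theorem}

Counting independent sets is $\#\mathrm P$-complete \citep{valiant}. So, a tractable non-trivial family would give $\mathrm P^{\#\mathrm P}=\mathrm P$, and in particular $\mathrm{NP}=\mathrm P$. The theorem applies at once to wide models.

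\begin{corollary}[Incompatibility of (F1)--(F4)]\label{cor:wide}
Unless $\mathrm P^{\#\mathrm P}=\mathrm P$, no wide pairwise model is tractable, even on its members with correlations $\varphi(R_{ij})$.
\end{corollary}

When $\varphi$ is computable in polynomial time, as the arcsine is, this also excludes algorithms which take the bivariate margins as their input. The theorem also covers copulas, and hence the models for ordinal or count data which allow binary margins.

\begin{corollary}[Copulas]\label{cor:copula}
Let $(C_R)$ be a family of copulas indexed by all the matrices of $\bigcup_d\cE_d$, whose margins correspond to the submatrices. If $C_R\ne C_{I_d}$ for some $R\in\cE_d$, then its likelihood with Bernoulli$(\alpha)$ margins is $\#\mathrm P$-hard for some $\alpha\in(0,1)$.
\end{corollary}

\subsection{Principle of the reduction}
By Proposition~\ref{prop:rep}, the likelihood is a limit of Gaussian integrals of products of conditional probabilities $h$ and $1-h$. Such integrals would be explicit if $\ln h$ and $\ln(1-h)$ were quadratic in the Gaussian variables. This can hold for one of the two functions, but not for both, since two exponentials of non-constant polynomials cannot add up to one. The proof turns this remark into three steps.\\
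\textbf{Tail step:} some Taylor coefficient $L$ of $\ln h$ or of $\ln(1-h)$ has very large moments.\\
\textbf{Interpolation step:} these moments are sums over graphs, and an evaluator can compute the partial sums in which a connected subgraph is prescribed.\\
\textbf{Selection step:} the moments are too large to come from graphs with few long cycles. So, a greedy search finds a graph which has a non-zero coefficient and a large complete minor. Any instance of the counting problem can be encoded on this graph.

Polynomial interpolation is a classical tool of counting complexity \citep{valiant,caichen}. The idea that one hard term makes a whole linear combination hard is found in \citet{curticapean}.

\section{Application to particular models}\label{sec:app}
Theorem~\ref{th:hard} applies to the Gaussian and Student copulas and to the logit-normal model. The following examples show what becomes possible when one requirement is removed.

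\subsubsection*{Without (F1) or (F2)}
With $s_j=2x_j-1$, the pmfs $2^{-d}(1+\sum_{i<j}\theta_{ij}s_is_j)$ of \citet{bahadur} form an explicit pairwise model with correlations $\theta_{ij}$. It has range $2/d$, because $\sum_{i<j}C_{ij}s_is_j\ge-d/2$ for $C\in\cC_d$. The model of \citet{marbac} is explicit, closed under marginalization and allows strong dependence, but not a parameter for each pair.

\subsubsection*{Without (F4)}
Given $R$, draw $O(d^4\ln d)$ vectors from the probit model with zero thresholds and add their complements. By Hoeffding's inequality, all the empirical correlations are within $d^{-2}$ of $\frac2\pi\arcsin R_{ij}$ with high probability. Mix this empirical distribution, with equal weights, with the Bahadur distribution whose parameters compensate for the errors. The result is explicit and has correlations exactly $\frac1\pi\arcsin R_{ij}$.

\subsubsection*{With a weaker form of (F3)}
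The probit likelihood is the integral of a log-concave function. So, randomized algorithms approximate it with relative error $\varepsilon$ in time polynomial in $1/\varepsilon$ and in the size of $R$ \citep{lovasz}.

An explicit cumulative distribution function is also possible. Take $N=1$ and $f(z)=1-e^{-(z-1)^2/2}$ in \eqref{eq:factor}. Then
\[
P_R(X_j=0\text{ for all }j\in S)=\det(I+R_S)^{-1/2}\exp\big(-\tfrac12\mathbf 1^\top(I+R_S)^{-1}\mathbf 1\big).
\]
For a pair, this equals $(4-\rho^2)^{-1/2}e^{-1/(2+\rho)}$, which increases strictly with $\rho$. So, both signs of dependence occur. Nevertheless, by Theorem~\ref{th:hard}, the likelihood of this family is $\#\mathrm P$-hard.

\section{Conclusion}\label{sec:concl}
The shortage of multivariate binary distributions has a mathematical cause. Parameters attached to the pairs, together with closure under marginalization, force a Gaussian factor structure. They limit the range to a fraction $(1+o(1))/(2\ln d)$ of the feasible correlations, and they make the likelihood of every wide model $\#\mathrm P$-hard. One must therefore restrict the dependence, give up closure, or accept approximate inference.

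Theorem~\ref{th:hard} is a worst-case statement about evaluation with high precision. It does not cover models which are not determined by their bivariate margins, nor models whose link function shrinks with $d$. In particular, the best range of a tractable pairwise model of dimension $d$ is only known to lie between $2/d$ and $(1+o(1))/(2\ln d)$.

\appendix
\section{Proofs of the family properties}\label{app:rep}
For vectors $u_1,\ldots,u_d$ of norm less than one in a Euclidean space, let $R(u)\in\cE_d$ have off-diagonal entries $\ip{u_i}{u_j}$. Every $R\in\cE_d$ has this form: take the columns of $(R-\tau I)^{1/2}$ for a small $\tau>0$.

\begin{lemma}\label{lem:twin}
For a closed family, $\Delta(v,v'):=\psi(|v|^2)+\psi(|v'|^2)-2\psi(\ip v{v'})$ is non-negative on the open unit ball. For any two lists $u,u'$ of $d$ vectors of this ball and any permutation $\pi$,
\[
\big|P_{R(u)}(x)-P_{R(u'_{\pi(1)},\ldots,u'_{\pi(d)})}(x_{\pi(1)},\ldots,x_{\pi(d)})\big|\le\sum_{j=1}^d\Delta(u_j,u_j')^{1/2}.
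\]
\end{lemma}
\begin{proof}
Repeat $\ell$ times in a row each vector of the list $(u_1,\ldots,u_d,u'_{\pi(1)},\ldots,u'_{\pi(d)})$, and draw $2d\ell$ variables from the corresponding member of the family. Let $Y_j$ and $Y_j'$ be the averages of the groups of $u_j$ and $u_j'$. By closure, $\E(Y_j-Y_j')^2=\Delta(u_j,u_j')+O(1/\ell)$. Expanding the product and using closure again, the first probability equals $\E\prod_jY_j^{x_j}(1-Y_j)^{1-x_j}$. The second equals the same expression in $Y'$. They differ by at most $\sum_j\E|Y_j-Y_j'|$, and we let $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rep}]
Lemma~\ref{lem:twin} gives equivariance (take $u'=u$) and shows that the family is trivial when $\psi$ is constant. For parallel vectors, $\Delta\ge0$ reads $2\psi(\sqrt{st})\le\psi(s)+\psi(t)$. So, $y\mapsto\psi(e^y)$ is bounded and midpoint convex on $(-\infty,0)$, and $\psi$ is continuous on $(0,1)$. Applying the lemma to the columns of $(R-\tau I)^{1/2}$ and $(R'-\tau I)^{1/2}$ gives $P_{R'}\to P_R$ as $R'\to R$.

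A pointwise limit of closed families is closed. Conversely, let $P$ be closed. Let $V$ be a finite $1/N$-net of the unit sphere of $\R^N$, let $v(z)\in V$ be a nearest point to $z/|z|$, and put $\lambda=1-1/N$. Draw $(Y_v)_{v\in V}$ from $P_{R((\lambda v)_{v\in V})}$ and set $f(z)=Y_{v(z)}$. Fix $R\in\cE_d$. By the law of large numbers, $\ip{v(Z_i)}{v(Z_j)}\to R_{ij}<1$ in probability as $N\to\infty$, for $i\ne j$. So, the points $v(Z_j)$ are distinct with probability tending to one. On this event, the conditional expectation given $Z$ of the product in \eqref{eq:factor} is $P_{R(\lambda v(Z_1),\ldots,\lambda v(Z_d))}(x)$, by closure and equivariance. By continuity and bounded convergence, \eqref{eq:factor} tends to $P_R(x)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
Let $\psi(a)$ be the probability of $(1,1)$ for a pair with parameter $a$. Take two groups of $\ell$ variables, with parameter $a$ within the groups and $b$ between them. The mean squared difference of their averages is $2\psi(a)-2\psi(b)+O(1/\ell)$. Hence $\psi(a)\ge\psi(b)$ for all $a,b$, so $\psi$ is constant. Given two arrays $\theta,\theta'$, replace each of their $2d$ variables by $\ell$ copies and fill in the unspecified entries arbitrarily. The proof of Lemma~\ref{lem:twin} gives $P_\theta=P_{\theta'}$.
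\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:copula}]
For $U\sim C_R$, the indicators of $U_j>1-\alpha$ define a closed family with some function $\psi_\alpha$. Suppose that every $\psi_\alpha$ is constant. Repeat the proof of Lemma~\ref{lem:twin} with the threshold $1-\alpha_j$ in the groups of $u_j$ and $u_j'$. It shows that $\Pr(U_j>1-\alpha_j\text{ for all }j)$ does not depend on $R$, a contradiction. So, Theorem~\ref{th:hard} applies for some $\alpha$.
\end{proof}

\section{Proof of the optimal range}\label{app:range}
We code the variables by $\pm1$. Let $g_1,\ldots,g_J$ be random variables with values in $[-1,1]$, and let $J\ell\le d$. Given these variables, draw independently $\ell$ signs of mean $g_j$ for each $j$, and $d-J\ell$ fair signs. Multiply them all by a common fair sign. We obtain a matrix $C(g)\in\cC_d$, whose off-diagonal entries between groups $i$ and $j$ equal $\E g_ig_j$.

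\subsubsection*{Upper bound}
Fix $\eta>0$. Since $\cC_d$ is convex and contains $I$, a model which has some range has all the smaller ones. So, it suffices to exclude the range $c=(1+\eta)/(2\ln d)$ for large $d$. Suppose that a pairwise model has this range. Put $k=\lceil(\ln d)^3\rceil$ and $\ell=\lfloor d/(2k)\rfloor$, and fix a small $\delta>0$. Under the member with correlations $cC(g)$, the group averages $Y_j\in[-1,1]$ satisfy
\begin{equation}\label{eq:quad}
\E\Big(\sum_ja_jY_j\Big)^2=c\,\E\Big(\sum_ja_jg_j\Big)^2+\frac1\ell\sum_ja_j^2(1-c\,\E g_j^2).
\end{equation}
We use several lists $g$, all with $\E g_ig_j=\mathbf 1_{\{i=j\}}/k$ for $i,j\le k$. Because the model is pairwise, $(Y_1,\ldots,Y_k)$ has the same distribution for all of them.

First, let $g_1,\ldots,g_k$ be the indicators of a partition into equally likely events, and let $g_{k+1}=\sum_{i\le k}\varepsilon_ig_i$ for a given $\varepsilon\in\{\pm1\}^k$. By \eqref{eq:quad}, $\E(\sum_{i\le k}\varepsilon_iY_i-Y_{k+1})^2\le(k+1)/\ell$. Since $Y_{k+1}\le1$, we have for every $\varepsilon$
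\begin{equation}\label{eq:upper}
\Pr\Big(\sum_{i\le k}\varepsilon_iY_i>1+\delta\Big)\le\frac{k+1}{\delta^2\ell}=d^{-1+o(1)}.
\end{equation}

Second, let $g_{k+1},\ldots,g_{2k}$ be independent fair signs and let $g_i=g_{k+i}/\sqrt k$. Now $\E(Y_i-Y_{k+i}/\sqrt k)^2\le2/\ell$. So, $\max_{i\le k}|Y_i|\le2/\sqrt k$ outside an event of probability at most $2k^2/\ell$. Moreover, $\E\sum_{i\le k}Y_i^2\ge c$. Define
\[
\Omega=\Big\{\max_{i\le k}|Y_i|\le2/\sqrt k\ \text{ and }\ \sum_{i\le k}Y_i^2\ge(1-\delta)c\Big\}.
\]
Then $c\le2k^3/\ell+(1-\delta)c+4\Pr(\Omega)$, so $\Pr(\Omega)\ge\delta c/8$ for large $d$.

We use Kolmogorov's lower bound \citep[Lemma 8.1]{ledoux}. For each $\delta>0$, there is $M$ with the following property. If a sum of independent centred variables bounded by $a$ has variance $b^2$, and if $Mb\le t\le b^2/(Ma)$, then it exceeds $t$ with probability at least $\exp(-(1+\delta)t^2/(2b^2))$.

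Take $\varepsilon$ uniform and independent of $Y$, and condition on a value of $Y$ in $\Omega$. Since $4/k\le\delta c$, some set of indices has $b^2=\sum Y_i^2\in[(1-\delta)c,c]$. For large $d$, the bound applies to this part of the sum with $t=1+\delta$ and $a=2/\sqrt k$. The rest of the sum is independent of it, and is non-negative with probability at least $1/2$. Hence
\[
\Pr\Big(\sum_{i\le k}\varepsilon_iY_i>1+\delta\Big)\ge\frac{\delta c}{16}\,d^{-(1+\delta)^3/((1-\delta)(1+\eta))}.
\]
For small $\delta$ and large $d$, this contradicts \eqref{eq:upper}.

\subsubsection*{Lower bound}
Let $g=2f-1$ for the function $f$ of the theorem. The margins are Bernoulli$(1/2)$. The correlation of a pair with parameter $\rho$ is $\varphi(\rho)=\sum_{k\text{ odd}}\hat g_k^2\rho^k$, where the $\hat g_k$ are the Hermite coefficients of $g$. This function increases strictly, so the model is pairwise.

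Write $Tg(z)=\lambda z+r(z)$, where $r(Z)$ is orthogonal to $Z\sim\mathcal N(0,1)$. Then $\lambda=\Pr(|Z|\le T)\to1$ and
\[
|T^2\varphi(\rho)-\lambda^2\rho|\le\E r(Z)^2\le\E(|Z|-T)_+^2\le e^{-T^2/2}=\frac1{d\ln d}.
\]
Put $\tau=2/(\lambda^2\ln d)$ and $c=(1-\tau)\lambda^2/T^2=(1+o(1))/(2\ln d)$. For $C\in\cC_d$, the equation $\varphi(R_{ij})=cC_{ij}$ has a solution within $\tau/(2d)$ of $(1-\tau)C_{ij}$. The resulting matrix $R$ is within $\tau/2$ of $(1-\tau)C+\tau I$ in operator norm. So, it belongs to $\cE_d$, and the model has range $c$.

\subsubsection*{Probit model}
Take $g_1=1$, $g_2=1/2$ and $\ell=\lfloor d/2\rfloor$. If the probit model has range $c$, the matrix with unit diagonal and entries $\sin(zC_{ij}(g))$, where $z=\pi c/2$, is positive semidefinite. Test it on the vector equal to $1$ on the first group, $-2$ on the second and $0$ elsewhere. Taylor's formula on $[0,\pi/2]$ gives
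\[
-\frac5\ell\le\sin z-4\sin\frac z2+4\sin\frac z4\le-\frac{3z^3}{32}+\frac{z^5}{119}\le-\frac{z^3}{14}.
\]
Hence $c=O(d^{-1/3})$. This completes the proof of Theorem~\ref{th:range}.\qed

\section{Hardness of the likelihood}\label{app:hard}
Fix a non-trivial closed family $P$, and a sequence of Gaussian factor families which converges to it. We index the sequence by $N$ and write $f$ for its random functions. Constants may depend on $P$, but never on $N$ or $f$. A quantity is \emph{computable} if, with an evaluator of $P$, it can be found within $2^{-\beta}$ in time polynomial in $\beta$, in its integer parameters and in the size of its data. We write $[t^k]$ for the coefficient of $t^k$ in a formal series. The inner product is extended \emph{bilinearly} to complex vectors.

We use two classical results. First, a polynomial $A$ of degree $k$ in Gaussian variables satisfies $\|A\|_q\le q^{k/2}\|A\|_2$ for $q\ge1$ \citep[hypercontractivity; see][Chapter 5]{janson}. Second, a polynomial function of several vectors of $\R^r$ which is invariant under the orthogonal group is a polynomial in their inner products \citep{weyl}.

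\subsection{Conditional expansion}
Condition on $f$, and denote by $P^f$ the family \eqref{eq:factor} for this fixed function. Let $f=\sum_{k\ge0}f_{(k)}$ be its decomposition by Hermite degree, so that $\sum_k\|f_{(k)}\|_2^2\le1$, and let $p=f_{(0)}$. Let $G$ be an $N\times r$ standard Gaussian matrix, with $r$ as large as needed. Let $\be_0,\be_1,\ldots$ be the standard basis of $\R^r$. For $u\in\R^r$ with $|u|<1$, Mehler's formula gives
\[
h(u):=\E\big[f\big(Gu+\sqrt{1-|u|^2}\,Z\big)\,\big|\,f,G\big]=p+\sum_{k\ge1}A_k(u),\qquad A_k(u)=|u|^kf_{(k)}(Gu/|u|),
\]
where $Z$ is an independent standard Gaussian vector. Since $f_{(k)}$ has degree at most $k$ and the parity of $k$, $A_k$ is a homogeneous polynomial of degree $k$ in $u$. It extends to $\mathbb C^r$. Put $h_1=h$ and $h_0=1-h$. Given $f$, and for real vectors,
\begin{equation}\label{eq:h}
\|A_k(u)\|_q\le(\sqrt q\,|u|)^k\qquad\text{and}\qquad P^f_{R(u_1,\ldots,u_d)}(x)=\E_G\prod_jh_{x_j}(u_j).
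\end{equation}
For $0<p<1$ and $x\in\{0,1\}$, define $L_{x,n}$ by the formal series
\begin{equation}\label{eq:log}
\ln\frac{h_x(tu)}{h_x(0)}=\sum_{n\ge1}t^nL_{x,n}(u).
\end{equation}
Then $L_{x,n}(u)$ is homogeneous of degree $n$ in $u$. It is a fixed polynomial of degree at most $n$ in the variables $A_k(u)/h_x(0)$, $k\le n$. A homogeneous polynomial $L$ of degree $n$ has the symmetric multilinear form
\begin{equation}\label{eq:polar}
\tilde L(v_1,\ldots,v_n)=\frac1{2^nn!}\sum_{\varepsilon\in\{\pm1\}^n}\varepsilon_1\cdots\varepsilon_n\,L(\varepsilon_1v_1+\cdots+\varepsilon_nv_n).
\end{equation}

We now introduce a weight which discounts the degenerate functions $f$. Put
\[
\sigma^2=\sum_{k\ge1}2^{-k}\|f_{(k)}\|_2^2,\qquad\omega=p(1-p)\sigma^2.
\]
For a pair with parameter $\rho$, $P^f(1,1)=\sum_{k\ge0}\rho^k\|f_{(k)}\|_2^2$. So, $\E\sigma^2\to\psi(1/2)-\psi(0)$. If this limit were zero, then $\E\|f_{(k)}\|_2^2\to0$ for every $k\ge1$, and $\psi$ would be constant. Proposition~\ref{prop:rep} excludes this. Since $\sigma^2\le p(1-p)$, we have $\omega\ge\sigma^4$. After dropping finitely many $N$, there is therefore $\kappa\in(0,1)$ with $\E\omega\ge\kappa$ for all $N$.

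In what follows, $m$ is a large even integer, $K=m^3$, and
\[
\E_K[Y]=\E[\omega^KY]/\E[\omega^K].
\]
The expectation is over $f$ and $G$, and functions with $\omega=0$ are discarded. Note that $\E\omega^K\ge\kappa^K$.

\subsection{Tail step}
\begin{lemma}\label{lem:exp}
Let $D\ge1$ and $0<\delta\le1/2$. There is $C$ such that every real formal series $h=p+\sum_{k\ge1}A_kt^k$ with $\delta\le p\le1-\delta$ satisfies, with $L_{x,n}$ defined as in \eqref{eq:log},
\[
\max_{k\le3D}|A_k|^{1/k}\le C\max_{x\in\{0,1\},\ D<n\le3D}|L_{x,n}|^{1/n}.
\]
\end{lemma}
\begin{proof}
Both maxima are continuous in $(p,A_1,\ldots,A_{3D})$, and both are multiplied by $|\lambda|$ when $t$ is replaced by $\lambda t$. By compactness, it suffices to show that the left one vanishes when the right one does.

In that case, $h\equiv pe^U$ and $1-h\equiv(1-p)e^V$ modulo $t^{3D+1}$, where $U,V$ are polynomials of degree at most $D$ without constant term. Let $a=U'$ and $b=V'$. Differentiating the sum twice gives, modulo $t^{3D-1}$,
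\[
pe^Ua+(1-p)e^Vb\equiv0,\qquad pe^U(a^2+a')+(1-p)e^V(b^2+b')\equiv0.
\]
Since $pe^U$ is invertible, $a(b^2+b')-b(a^2+a')\equiv0$. This polynomial has degree at most $3D-3$, so it is zero:
\[
ab(b-a)=a'b-ab'.
\]
If the left side were non-zero, its degree would be at least $\deg a+\deg b$, which exceeds the degree of the right side. Thus $a=0$, $b=0$ or $a=b$. In each case, the first congruence gives $a=b=0$. Hence $h\equiv p$ modulo $t^{3D+1}$.
\end{proof}

\begin{lemma}\label{lem:tail}
There is an integer $D\geq 2$ such that, for all large even $m$ and all $N$,
\[
\max_{x\in\{0,1\},\ D<n\le3D}\E_K\big[L_{x,n}(\be_0)^m\big]\ge2m^{4m}.
\]
\end{lemma}
\begin{proof}
We have $\E_K\omega\ge\E\omega\ge\kappa$ and $\omega\le1$. So, the event $\{\omega\ge\kappa/2\}$ has probability at least $\kappa/2$ under $\E_K$. Fix $f$ in this event. Then $p$, $1-p$ and $\sigma^2$ are at least $\kappa/2$. Choose $k_0$ with $2^{-k_0}\le\kappa/4$. Some $1\le k\le k_0$ then has $\|f_{(k)}\|_2^2\ge\kappa/4$.

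Differentiating $A_k(\be_0+s\be_1)$ at $s=0$ gives
\[
k\tilde A_k(\be_1,\be_0,\ldots,\be_0)=\ip{\nabla f_{(k)}(G\be_0)}{G\be_1}.
\]
Given $G\be_0$, the right side is a centred Gaussian variable, and $\E_G|\nabla f_{(k)}|^2=k\|f_{(k)}\|_2^2$. So, its $L^m$ norm is at least $c_1\sqrt m$ for a constant $c_1>0$. Since $A_k(u)$ is distributed as $|u|^kA_k(\be_0)$, formula \eqref{eq:polar} yields $\|A_k(\be_0)\|_m\ge c_2\sqrt m$.

Take $D=10k_0$ and $\delta=\kappa/2$ in Lemma~\ref{lem:exp}. When $y=|A_k(\be_0)|^{1/k}/C\ge1$, we get $\max_{x,n}|L_{x,n}(\be_0)|\ge y^{10k}$. Hence, in all cases, $\max_{x,n}|L_{x,n}(\be_0)|\ge c_3|A_k(\be_0)|^{10}-1$. Therefore
\[
\sum_{x,\ D<n\le3D}\E_K\big[L_{x,n}(\be_0)^m\big]\ge\frac\kappa2(c_4m^5-1)^m
\]
for large $m$. The sum has $4D$ terms, which proves the claim.
\end{proof}

\subsection{Interpolation step}
In this subsection, $x\in\{0,1\}$ and $n\in(D,3D]$ are fixed, $L=L_{x,n}$ and $\zeta=e^{\mathrm i\pi/n}$.

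\begin{lemma}\label{lem:taylor}
Let $y_1,\ldots,y_d\in\mathbb C^r$ have given integer inner products, and let $u_j=\zeta^{k_j}y_j$ with $0\le k_j<2n$. For integers $a,a'\ge0$ and $s\ge1$, the limit
\[
\lim_{N\to\infty}\E\Big[p^a(1-p)^{a'}\sigma^{2K}\,[t^{2s}]\prod_{j=1}^dh_x(tu_j)\Big]
\]
exists and is computable. So is $\lim_N\E\omega^K$.
\end{lemma}
\begin{proof}
Fix $f$, and consider first arbitrary real vectors $u_j$, with $r\ge d$. The polynomial $\Pi_k=\E_G[t^k]\prod_jh_x(tu_j)$ is orthogonally invariant and homogeneous of degree $k$. So, it is zero for odd $k$, and $\Pi_{2s}$ is a homogeneous polynomial of degree $s$ in the Gram matrix. The coefficient $[t^k]$ is a sum of at most $d^k$ products. H\"older's inequality and \eqref{eq:h} give $|\Pi_k|\le(d^{3/2}\max_j|u_j|)^k$. They also show that
\[
\sum_s\Pi_{2s}t^{2s}=P^f_{I+t^2\theta}(x,\ldots,x)\qquad\text{when }|t|\,d^{3/2}\max_j|u_j|<1,
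\]
where $\theta$ is the off-diagonal part of the Gram matrix. Consequently, $\Pi_{2s}$ does not involve the diagonal, and we write $\Pi_{2s}=\Phi_s(\theta)$. This polynomial identity remains true for complex $u_j$.

Let $\theta$ be a symmetric integer matrix with zero diagonal and entries bounded by $M\ge1$. Use the Gram matrix $dMI+\theta$ and put $B=d^4M$. Then $|\Phi_s(\theta)|\le B^s$, and $P^f_{I+\tau\theta}(x,\ldots,x)=\sum_s\Phi_s(\theta)\tau^s$ for $0\le\tau\le1/(2B)$. Hence, for $0<\tau\le1/(2sB)$,
\begin{equation}\label{eq:diff}
\Big|\Phi_s(\theta)-\frac1{s!\,\tau^s}\sum_{i=0}^s(-1)^{s-i}\binom siP^f_{I+i\tau\theta}(x,\ldots,x)\Big|\le\tau(2sB)^{s+1}.
\end{equation}

Multiply by $w=p^a(1-p)^{a'}\sigma^{2K}\in[0,1]$ and average over $f$. The pmf $P^f$ factorizes over the blocks of a block-diagonal matrix. Moreover, $p$ and $1-p$ are its values for one variable, and $\sigma^2+p^2$ is its value at $(1,1)$ for a pair with parameter $1/2$. Expand $\sigma^{2K}=((\sigma^2+p^2)-p^2)^K$. Then $\E[wP^f_R(x,\ldots,x)]$ is a combination, with signed binomial coefficients, of $K+1$ values of the $N$-th family in dimension $d+a+a'+2K$. It converges to the same combination of values of $P$. The same holds for $\E\omega^K$.

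The error in \eqref{eq:diff} is uniform in $N$ and tends to zero with $\tau$. So, $\lim_N\E[w\Phi_s(\theta)]$ exists. It is computable, because $\ln(1/\tau)$ and the precision asked of the evaluator need only be polynomial.

Finally, in the setting of the lemma, $\theta_{ij}=\zeta^{k_i+k_j}\ip{y_i}{y_j}$. If $\zeta$ is replaced by an indeterminate, $\E[w\Phi_s(\theta)]$ is a polynomial of degree at most $4ns$. Its value at $\zeta$ is interpolated from its values at $0,1,\ldots,4ns$, where $\theta$ is an integer matrix. This loses only polynomially many bits.
\end{proof}

\begin{lemma}\label{lem:power}
Let $y_1,\ldots,y_J\in\mathbb C^r$ have given integer inner products, let $\varepsilon_j=\pm1$, and suppose that $nJm\le K$. Then $\lim_N\E_K(\sum_j\varepsilon_jL(y_j))^m$ exists and is computable.
\end{lemma}
\begin{proof}
Put $u_j=y_j$ if $\varepsilon_j=1$ and $u_j=\zeta y_j$ otherwise, so that $L(u_j)=\varepsilon_jL(y_j)$. For an integer $\nu\ge0$, summing \eqref{eq:log} over the $n$-th roots of unity gives
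\[
\prod_{j=1}^J\prod_{k=0}^{n-1}\Big(\frac{h_x(t\zeta^{2k}u_j)}{h_x(0)}\Big)^\nu=\exp\Big(\nu n\sum_{l\ge1}t^{ln}\sum_jL_{x,ln}(u_j)\Big).
\]
The coefficient of $t^{nm}$ is a polynomial in $\nu$ of degree at most $m$. Its term of degree $m$ is $\nu^m(n\sum_jL(u_j))^m/m!$. So, its $m$-th finite difference over $\nu=0,\ldots,m$ equals $(n\sum_jL(u_j))^m$. Multiply by $\omega^K$, which absorbs the denominator $h_x(0)^{\nu nJ}$, and apply Lemma~\ref{lem:taylor} with $2s=nm$. It remains to divide by $\lim_N\E\omega^K\ge\kappa^K$.
\end{proof}

We now express the moments of $L$ as sums over graphs. Consider $m$ vertices with $n$ \emph{slots} each, and place a vector $v_a$ in each slot $a=(i,k)$. The left side below is finite since $K\ge nm$. It is multilinear and orthogonally invariant, so there are real numbers $c_M$ such that
\begin{equation}\label{eq:wick}
\E_K\prod_{i=1}^m\tilde L(v_{(i,1)},\ldots,v_{(i,n)})=\sum_Mc_M\prod_{\{a,b\}\in M}\ip{v_a}{v_b},
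\end{equation}
where $M$ runs over the perfect matchings of the slots. The identity extends to complex vectors.

For a partial matching $F$ of the slots, put $S_N(F)=\sum_{M\supseteq F}c_M$. Then $S_N(\emptyset)=\E_KL(\be_0)^m$. For any free slot $a$,
\begin{equation}\label{eq:rec}
S_N(F)=\sum_{b\text{ free},\ b\ne a}S_N(F+ab),
\end{equation}
where $F+ab$ denotes $F$ with the pair $\{a,b\}$ added. Let $V(F)$ consist of vertex $1$ and of the vertices touched by $F$. We regard $F$ as a multigraph on $V(F)$, with loops allowed, and orient its edges arbitrarily. A \emph{spin system} on $F$ gives each edge $e=(i,j)$ a function $B_e:\{0,1\}^2\to\{0,1\}$. Its partition function is
\[
\mathcal Z=\sum_{z\in\{0,1\}^{V(F)}}\ \prod_{e=(i,j)}B_e(z_i,z_j).
\]

\begin{lemma}\label{lem:spin}
Let $m$ be large and $F$ connected. Then $S(F)=\lim_NS_N(F)$ exists. Both $S(F)$ and $S(F)\mathcal Z$ are computable, for any spin system on $F$.
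\end{lemma}
\begin{proof}
For each edge $e$ and each $z\in\{0,1\}$, take two new basis vectors $\be',\be''$, different from $\be_0$. Put $w_{e,z}=\be'+\mathrm i\be''$ and $w^*_{e,z}=(\be'-\mathrm i\be'')/2$. Among these vectors and $\be_0$, the only non-zero inner products are $\ip{w_{e,z}}{w^*_{e,z}}=\ip{\be_0}{\be_0}=1$.

For $i\in V(F)$ and $z\in\{0,1\}$, fill the slots of $i$ as follows. The initial slot of an edge $e$ receives $w_{e,z}$. The terminal slot of an edge $e$ receives $\sum_{z'}B_e(z',z)w^*_{e,z'}$. A free slot receives $\be_0$. Let $Y_{i,z}$ be the value of $\tilde L$ on these $n$ vectors. Put $Y_i=Y_{i,0}+Y_{i,1}$ and $\ell=|V(F)|$. We claim that
\begin{equation}\label{eq:once}
\E_K\Big[\Big(\sum_{i\in V(F)}Y_i\Big)^\ell L(\be_0)^{m-\ell}\Big]=\ell!\,S_N(F)\,\mathcal Z.
\end{equation}
Expand the power and apply \eqref{eq:wick} to a term containing $\prod_iY_i^{\mu_i}$. For an edge $e=(i,j)$, a matching can contribute only if it pairs the $\mu_i$ copies of the initial slot of $e$ with the $\mu_j$ copies of its terminal slot. So, $\mu_i=\mu_j$. As $F$ is connected and $\sum_i\mu_i=\ell$, every $\mu_i$ equals one. This term occurs $\ell!$ times. For given spins $(z_i)$, only the matchings $M\supseteq F$ contribute to it, each with $c_M\prod_eB_e(z_i,z_j)$. This proves \eqref{eq:once}.

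By \eqref{eq:polar}, for $y=0,\ldots,m$, the variable $2^nn!\sum_iY_i+yL(\be_0)$ is a signed sum of $J\le(2^{n+1}+1)m$ values of $L$, at vectors with bounded integer inner products. For large $m$, $nJm\le K$ and Lemma~\ref{lem:power} applies. Interpolation in $y$ gives the limit of \eqref{eq:once}. Taking all $B_e\equiv1$, for which $\mathcal Z=2^\ell$, gives $S(F)$.
\end{proof}

We call a connected $F$ \emph{saturated} if no vertex of $V(F)$ has a free slot.

\begin{lemma}\label{lem:bound}
There is a constant $C$ such that $|S(F)|\le C^\ell S(\emptyset)^{1-\ell/m}$ for every saturated $F$ with $\ell$ vertices.
\end{lemma}
\begin{proof}
Place $w_{e,0}$ and $w^*_{e,0}$ in the two slots of each edge $e$. Let $W_i$ be the value of $\tilde L$ at vertex $i\in V(F)$. By \eqref{eq:wick}, $S_N(F)=\E_K[L(\be_0)^{m-\ell}\prod_iW_i]$.

Condition on $f$. By multilinearity, \eqref{eq:polar}, \eqref{eq:h} and $h_x(0)\ge\omega$, we have $\|W_i\|_{n+1}\le C_1\omega^{-n}$. The variable $W_i$ depends only on the columns of $G$ attached to the edges at $i$. So, $L(\be_0)$ is independent of all the $W_i$, and the $W_i$ of pairwise non-adjacent vertices are independent. Colour $V(F)$ with $n+1$ colours so that distinct adjacent vertices differ. H\"older's inequality over the colours gives $\E_G\prod_i|W_i|\le\prod_i\|W_i\|_{n+1}\le(C_1\omega^{-n})^\ell$. Hence
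\[
|S_N(F)|\le C_1^\ell\,\E_K\big[\omega^{-n\ell}|L(\be_0)|^{m-\ell}\big]\le C_1^\ell\,(\E_K\omega^{-nm})^{\ell/m}\,S_N(\emptyset)^{1-\ell/m}.
\]
By Jensen's inequality, $\E_K\omega^{-nm}\le(\E\omega^K)^{-nm/K}\le\kappa^{-nm}$. We conclude by letting $N\to\infty$.
\end{proof}

\subsection{Selection step}
Given $m$, we compute $S(\emptyset)$ for the $4D$ pairs $(x,n)$. By Lemma~\ref{lem:tail}, we can select a pair for which $S(\emptyset)\ge m^{4m}$. Let $g$ be the largest integer such that $n^{g+2}\le m^{1/n}$. Since $n\le3D$, $g$ is at least a constant multiple of $\ln m$ for large $m$.

\begin{lemma}\label{lem:greedy}
For large $m$, one can find in polynomial time, with the evaluator, a saturated $F$ with $|S(F)|\ge(4nm)^{-nm}$, and a non-empty simple subgraph of $F$ with minimum degree at least $3$ and no cycle of length at most $g+1$.
\end{lemma}
\begin{proof}
Start from $F=\emptyset$. While a vertex of $V(F)$ has a free slot $a$, proceed as follows. Call another free slot $b$ \emph{near} if its vertex is within distance $g$ of the vertex of $a$ in $F$, and \emph{far} otherwise. There are at most $n^{g+2}\le m^{1/n}$ near slots and at most $nm$ far slots. Put $\lambda_b=2m^{1/n}$ for a near slot and $\lambda_b=2nm$ for a far one, so that $\sum_b1/\lambda_b\le1$. By \eqref{eq:rec}, some $b$ has $\lambda_b|S(F+ab)|\ge|S(F)|$. Each $F+ab$ is connected, so Lemma~\ref{lem:spin} allows us to find $b$ with
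\[
2\lambda_b|S(F+ab)|\ge|S(F)|.
\]
We add this edge to $F$. At all times $|S(F)|\ge(4nm)^{-nm}$, so polynomially many bits of precision suffice.

The final $F$ is saturated. Suppose that it has $\ell$ vertices, and that $q$ of its $n\ell/2$ edges were far when they were added. By Lemma~\ref{lem:bound} and $S(\emptyset)^{1/m}\ge m^4$,
\[
S(\emptyset)\,(4m^{1/n})^{-n\ell/2}(4nm)^{-q}\le|S(F)|\le S(\emptyset)\,(Cm^{-4})^\ell.
\]
Thus $(4nm)^q\ge(m^{7/2}/(2^nC))^\ell$, and $q\ge3\ell$ for large $m$. The far edges contain no cycle of length at most $g+1$, because the last edge added to such a cycle would have been near. In particular, they form a simple graph. Deleting repeatedly the vertices of degree at most two removes at most $2\ell$ edges, and leaves the required subgraph.
\end{proof}

The next lemma is a constructive version of classical arguments of Mader and Thomassen \citep[see][Chapter 7]{diestel}. We include the proof to make the running time clear.

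\begin{lemma}\label{lem:minor}
Let a non-empty simple graph have minimum degree at least $3$ and no cycle of length at most $8\varrho+2$. If $6k^2\le2^\varrho$, one can find in polynomial time $k$ disjoint connected sets of vertices, any two of which are joined by an edge.
\end{lemma}
\begin{proof}
Choose a maximal set of centres at mutual distances greater than $2\varrho$. A breadth-first search from all the centres partitions the vertices into trees of depth at most $2\varrho$. Each tree contains the ball of radius $\varrho$ around its centre, so it has $s\ge2^\varrho$ vertices. Since there are no short cycles, each tree is induced and two trees are joined by at most one edge. At least $3s-2(s-1)>s$ edges leave a tree with $s$ vertices. So, contracting the trees gives a graph with at least $\delta=2^{\varrho-1}$ times as many edges as vertices.

Delete a vertex, delete an edge or contract an edge (merging parallel edges), as long as the graph remains non-empty and keeps this property. At the end, the average degree is $2\delta$, no vertex is isolated, and every edge lies in at least $\delta$ triangles. The neighbours of a vertex of minimum degree therefore induce a graph $H$ with at most $2\delta$ vertices and minimum degree at least $\delta$.

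Call two vertices of $H$ a bad pair if they have fewer than $\delta/3$ common neighbours in $H$. Three vertices cannot be pairwise bad, since their neighbourhoods would cover more than $2\delta$ vertices. So, the bad pairs form a triangle-free graph on more than $k^2$ vertices. It has $k$ pairwise non-adjacent vertices: take neighbours of a vertex of degree at least $k$ if there is one, and choose greedily otherwise. Any two of these $k$ vertices have at least $\delta/3\ge k^2$ common neighbours in $H$. We can thus join all the pairs by paths of length two through distinct new vertices. Attach each middle vertex to one end of its path, and undo the contractions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hard}]
Let $\Gamma$ be a graph on the vertices $1,\ldots,k$. Put $\varrho=\lfloor(g-1)/8\rfloor$. For large $m$, $2^\varrho$ is at least a fixed positive power of $m$, whichever pair $(x,n)$ is selected. So, we can choose an even $m$, polynomial in $k$, which is large enough for the preceding lemmas and for which $6k^2\le2^\varrho$. Lemmas~\ref{lem:greedy} and~\ref{lem:minor} provide $F$ and disjoint connected sets $V_1,\ldots,V_k\subseteq V(F)$ which are pairwise adjacent.

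Define a spin system on $F$ as follows. An edge inside a set $V_i$ has $B_e(z,z')=\mathbf 1_{\{z=z'\}}$. For each edge $ij$ of $\Gamma$, one edge between $V_i$ and $V_j$ has $B_e(z,z')=1-zz'$. All the other edges have $B_e\equiv1$. Then $\mathcal Z$ is the number of independent sets of $\Gamma$, multiplied by $2^{|V(F)|-\sum_i|V_i|}$.

By Lemma~\ref{lem:spin}, $S(F)\mathcal Z$ and $S(F)$ are computable. We have $|S(F)|\ge(4nm)^{-nm}$, and $\mathcal Z\le2^m$ is an integer. So, polynomially many bits determine $\mathcal Z$ exactly. The algorithm is deterministic. Apart from the evaluator, it depends on the family only through finitely many constants.
\end{proof}

\end{document}
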